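\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\rg}{\operatorname{rg}}
\title{Rainbow and directed cycles have the same threshold\\ for every length bound above three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aharoni conjectured that $n$ color classes of size at least $r$ in a simple $n$-vertex graph
force a rainbow cycle of length at most $\lceil n/r\rceil$. This would imply the
Caccetta--H\"aggkvist conjecture. We prove a converse. For every $g\ge4$, the class size that
forces a rainbow cycle of length at most $g$ is asymptotically the out-degree that forces a
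directed cycle of length at most $g$. For $g\ge10$ and $r$ above an absolute constant, the
passage from digraphs to colorings loses nothing, and every nearly extremal coloring comes from
a digraph. For such $r$, the Caccetta--H\"aggkvist conjecture therefore implies Aharoni's
conjecture whenever $n>9r$, and implies it up to an additive error of one for all $n$. For
triangles we exhibit colorings that attain the conjectured bound but are far from every coloring
that comes from a digraph.
\end{abstract}

\section{Introduction}
Graphs and digraphs in this paper are finite and have no loops and no repeated edges or arcs.
A digraph may contain two opposite arcs. We write $\delta^+(D)$ for the minimum out-degree of
$D$. The \emph{girth} of $D$ is the length of its shortest directed cycle.

\begin{conjecture}[Caccetta and H\"aggkvist~\cite{CH}]\label{conj:CH}
An $n$-vertex digraph with minimum out-degree at least $r\ge1$ has girth at most
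$\lceil n/r\rceil$.
\end{conjecture}

This is known for $r\le5$~\cite{CH,Ham,HR} and for $n\ge2r^2-3r+1$~\cite{ShenGirth}.
Chv\'atal and Szemer\'edi~\cite{CS} bounded the girth by $2n/(r+1)$ and by $n/r+2500$, and
Shen~\cite{Shen} improved the second bound to $n/r+73$. To discuss the digraph problem without
presuming its answer, define for $g\ge2$
\[
 f(g)=\inf\left\{\frac{|V(D)|}{\delta^+(D)}:\ \delta^+(D)\ge1
       \text{ and $D$ has girth greater than }g\right\}.
\]
The circulant on $\mathbb Z/(gr+1)\mathbb Z$ with steps $1,\dots,r$ has girth $g+1$. Together
with the bound $2n/(r+1)$, this gives
\begin{equation}\label{eq:f-range}
 (g+1)/2\le f(g)\le g .
\end{equation}
The infimum is never attained. Indeed, if $D$ has $N$ vertices, then substituting a copy of $D$
for each vertex of $D$ preserves the girth and gives $N^2$ vertices and minimum out-degree
$(N+1)\delta^+(D)$. Hence
\begin{equation}\label{eq:f-strict}
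 |V(D)|>f(g)\,\delta^+(D)\quad\text{for every nonempty $D$ of girth greater than }g,
\end{equation}
and Conjecture~\ref{conj:CH} says precisely that $f(g)=g$ for all $g$.

Now let $G$ be a graph with colored edges. The coloring need not be proper. A cycle is
\emph{rainbow} if no color is repeated on it, and the \emph{rainbow girth} $\rg(G)$ is the least
length of such a cycle.

\begin{conjecture}[Aharoni~\cite{ADH}]\label{conj:aharoni}
If an $n$-vertex graph $G$ has $n$ color classes with at least $r\ge1$ edges each, then
$\rg(G)\le\lceil n/r\rceil$.
\end{conjecture}

Call a coloring with $n$ colors \emph{digraphic} if its classes are stars with distinct centres.
Orient each star away from its centre. The rainbow cycles are then exactly the directed cycles.
Every sinkless digraph without opposite arcs arises in this way, so
Conjecture~\ref{conj:aharoni} implies Conjecture~\ref{conj:CH}.

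DeVos et al.~\cite{DeVos} settled Conjecture~\ref{conj:aharoni} for $r=2$, and Clinch, Goerner,
Huynh and Illingworth~\cite{CGHI} obtained $4n/9+7$ for $r=3$. Hompe and Spirkl~\cite{HS} proved
it up to a constant factor, and Hompe and Huynh~\cite{HH} up to an additive term depending on
$r$. Hao, Lei, Liu and Xu recently removed that dependence.

\begin{theorem}[Hao, Lei, Liu and Xu~\cite{HLLX}]\label{thm:HLLX}
Under the hypothesis of Conjecture~\ref{conj:aharoni}, $\rg(G)\le n/r+5000$.
\end{theorem}

When $r$ is very large compared with $n/r$, their Lemma~3.2 gives the better bound
$\max\{n/r+75,116\}$. Such estimates say little about cycles of a given small length, where
Conjecture~\ref{conj:CH} is hardest. For triangles, class size $2n/5$ was shown to suffice
in~\cite{ADH}, and $0.3988n$ by Hompe, Qu and Spirkl~\cite{HQS}.

These results leave open whether arbitrary colorings can avoid short rainbow cycles more
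efficiently than digraphic ones. Our main theorem shows that, asymptotically, they cannot do so
once cycles of length four are forbidden. It assumes no conjecture.

\begin{theorem}\label{thm:main}
Let $g\ge4$. Let $G$ be an $n$-vertex graph with $n$ color classes of size at least $r$, and
suppose that $\rg(G)>g$.
\begin{enumerate}
\item[\textup{(i)}] We have $n>f(g)\,(r-4n^{7/8})$.
\item[\textup{(ii)}] If $g\ge10$ and $r\ge10^{70}$, then $n>f(g)\,r$. If in addition every class
has exactly $r$ edges and $n\le1.0001f(g)\,r$, then the coloring is digraphic.
\end{enumerate}
\end{theorem}

The constant $f(g)$ is optimal, as one sees by blowing up a digraph whose ratio is close to the
infimum. Thus any lower bound on $f(g)$, present or future, carries over to colorings. In
particular we obtain the following converse to the implication above.

\begin{corollary}\label{cor:CH}
Assume Conjecture~\ref{conj:CH}, and let $r\ge10^{70}$. Then every graph as in
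Conjecture~\ref{conj:aharoni} satisfies $\rg(G)\le\lceil n/r\rceil+1$. Moreover
$\rg(G)\le\lceil n/r\rceil$, except possibly when $n\le3r$ or when
$gr-250r^{7/8}<n\le gr$ for some $g\in\{4,\dots,9\}$.
\end{corollary}

The proof of (i) also determines a threshold outright. The conjectured density for rainbow
triangles is the correct density for rainbow $4$-cycles.

\begin{corollary}\label{cor:C4}
For large $n$, an $n$-vertex graph with $n$ color classes of size at least $n/3+5n^{7/8}$ has a
rainbow cycle of length exactly four. The constant $1/3$ is best possible.
\end{corollary}

We prove neither conjecture. Our reduction is only asymptotic for $4\le g\le9$, and it does not
cover triangles. Two examples show that the smallest lengths behave differently.

The first follows the construction used in~\cite{ADH} for classes of bounded size. Join an
independent set $A$ of size $r+1$ completely to two disjoint cliques $B_1,B_2$, each with
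vertices labelled $0,\dots,r-1$. For each $a\in A$ and $i\in\{1,2\}$, give the edges from $a$ to
$B_i$ a color of their own. For $1\le j<r$, use one further color on the edges from $j$ to smaller
labels in $B_1$ and on those from $r-j$ to smaller labels in $B_2$. This gives $3r+1$ vertices
and $3r+1$ classes of size $r$. Every triangle has two edges of the same color, either at its
vertex in $A$ or at its largest label. So these colorings have the same parameters as the
circulant of girth four. Yet their monochromatic stars with at least two edges, oriented outwards,
form an acyclic digraph.

For the second example, take the circulant on $\mathbb Z/(4r+1)\mathbb Z$ with its digraphic
coloring. No edge joins $X=\{1,\dots,r\}$ to $Y=\{2r+1,\dots,3r\}$. Add $\lceil\sqrt r\,\rceil$
vertices complete to $X$ and equally many complete to $Y$, each with a star of a new color. Put
$r$ edges of one more color between the two new groups, and add an isolated vertex. There are
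$4r+2\lceil\sqrt r\,\rceil+2$ vertices and as many colors. A rainbow cycle using the last color
contains a path from $X$ to $Y$ and three other edges, so the rainbow girth is at least five.
Hence if $f(4)=4$, the last assertion of Theorem~\ref{thm:main} fails for $g=4$.

We write $x=n/r$ and use $\log$ for the natural logarithm. In Section~\ref{sec:stars} we show
that a dense coloring without rainbow $4$-cycles consists almost entirely of one large star at
each vertex. This gives (i). In Section~\ref{sec:meet} we prove the main tool for (ii): in a
nearly extremal digraph, directed paths from any two vertices meet early. Its proof uses only
the definition of $f(g)$, so it needs no knowledge of the extremal digraphs. In
Section~\ref{sec:main} we deduce that a single edge outside the stars would close a short rainbow
cycle. That section also handles the range where $r$ is at most a power of $x$, using two lemmas
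from~\cite{HLLX}.

\section{Large stars without rainbow 4-cycles}\label{sec:stars}

Let $m(v)$ be the largest number of edges of one color at the vertex $v$. We count paths of
length two, as in the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}\label{lem:count}
Let $G$ be an $n$-vertex graph with no rainbow $4$-cycle, in which every color class has at most
$n/2$ edges. Then
\[
 |E(G)|\le\sum_v m(v)+3n^{7/4}.
\]
\end{lemma}

\begin{proof}
A \emph{cherry} is a path of two edges with different colors. Two cherries with the same ends
share a color, since otherwise they form a rainbow $4$-cycle. For each pair $\{y,z\}$ joined by a
cherry, fix one such cherry and let $C_{yz}$ be the set of its two colors. Every cherry with ends
$y,z$ uses a color in $C_{yz}$.

Put $T=\sqrt n$. If at least $T$ edges at a vertex have the same color, we call the set of all
edges of that color at that vertex a \emph{heavy star}. Let $L$ be the spanning subgraph formed by
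the edges in no heavy star, and let $d$ be its average degree. Each vertex meets fewer than $T$
edges of any one color in $L$. By convexity, $L$ has at least $nd(d-T)/2$ cherries. A cherry in
$L$ with ends $y,z$ is determined by an edge at $y$ or $z$ whose color is in $C_{yz}$, so there
are at most $4T$ of them. Hence $d(d-T)\le4Tn$. It follows that $d\le T+2\sqrt{Tn}\le3n^{3/4}$,
and so $|E(L)|\le\frac32n^{7/4}$.

Let $\sigma(v)$ be the total size of the heavy stars centred at $v$, and put
$\tau(v)=\max\{0,\sigma(v)-m(v)\}$. Consider the cherries whose two edges lie in different heavy
stars centred at the middle vertex. At least $\tau(v)^2/2$ of them have middle vertex $v$. The
degrees in one color sum to at most $n$, so each color has at most $n/T=T$ heavy stars. The middle
vertex of such a cherry with ends $y,z$ is the centre of a heavy star with color in $C_{yz}$.
There are at most $2T$ choices for it. Therefore $\sum_v\tau(v)^2\le2n^{5/2}$, and the
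Cauchy--Schwarz inequality gives $\sum_v\tau(v)\le\sqrt2\,n^{7/4}$. Finally,
\[
 |E(G)|\le|E(L)|+\sum_v\sigma(v)\le\sum_v m(v)+\bigl(\tfrac32+\sqrt2\bigr)n^{7/4}.\qedhere
\]
\end{proof}

Suppose that $G$ has $n$ classes of exactly $r$ edges, where $r>4n^{7/8}$, and has no rainbow
$4$-cycle. Put $s=\sqrt3\,n^{7/8}$. Call $v$ \emph{good} if $m(v)\ge r-s$, and \emph{bad}
otherwise. At each good vertex $v$, choose a color $c(v)$ that occurs $m(v)$ times there. The
edges of that color at $v$ form the \emph{designated star} of $v$. Let $D_G$ be the digraph on
the good vertices with an arc from $u$ to $v$ whenever $uv$ lies in the designated star of $u$.

\begin{lemma}\label{lem:digraph}
In this setting there are at most $s$ bad vertices, the colors $c(v)$ are distinct, and
$\delta^+(D_G)\ge r-2s$. Every directed cycle of $D_G$ is a rainbow cycle of $G$.
\end{lemma}

\begin{proof}
Since $nr\le\binom n2$, we have $r\le n/2$. Lemma~\ref{lem:count} gives
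$\sum_v(r-m(v))\le3n^{7/4}=s^2$. Each term is nonnegative and each bad vertex contributes more
than $s$, which proves the first assertion. Two stars with different centres share at most one
edge. Two designated stars of the same color would thus contain at least $2(r-s)-1>r$ edges,
which is impossible. A designated star has at least $r-s$ leaves, at most $s$ of which are bad.
Lastly, $D_G$ has no opposite arcs because an edge has only one color, and the arcs of a directed
cycle have distinct tails and hence distinct colors.
\end{proof}

\section{Meeting paths in nearly extremal digraphs}\label{sec:meet}

Throughout this section $g\ge10$ is fixed, and
\[
 f=f(g),\qquad k=\lfloor g/2\rfloor,\qquad k'=g-k,\qquad \rho=1-1/f.
\]
Let $\delta\ge1000$ be an integer, and let $D$ be a digraph on $N$ vertices with girth greater
than $g$ and $\delta^+(D)\ge\delta$. We write $d(y,z)$ for directed distance and
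$d(A,z)=\min_{a\in A}d(a,z)$.

We first record two growth estimates. The first is the standard inductive step for
Conjecture~\ref{conj:CH}; compare~\cite{CS}. For $X\subseteq V(D)$, let $X^+$ consist of $X$ and
all its out-neighbors.

\begin{lemma}\label{lem:expand}
Every nonempty $X\subseteq V(D)$ satisfies $|X^+|\ge\delta+\rho|X|$.
\end{lemma}

\begin{proof}
The subdigraph induced by $X$ has minimum out-degree at least $\delta-|X^+\setminus X|$.
By~\eqref{eq:f-strict}, this number is at most $|X|/f$.
\end{proof}

The second estimate adapts the cyclic arrangement of distance layers in the proof
of~\cite[Lemma~2.2]{HLLX}. Let $\beta_j(v)$ be the number of vertices $y$ with
$1\le d(v,y)\le j$. Put $\delta'=\lfloor(\delta-1)/g\rfloor$. Set $\kappa=\delta'/(2\delta)$ if
$g$ is odd, and $\kappa=0$ if $g$ is even.

\begin{lemma}\label{lem:balls}
For every vertex $v$, we have $\beta_k(v)+\beta_{k'}(v)\ge(f-1+\kappa)\delta$.
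\end{lemma}

\begin{proof}
Let $j\in\{k,k'\}$, so that $g+1-2j\in\{0,1,2\}$. Consider the layers at distances $1,\dots,j$
from $v$, with all arcs whose tails lie in the first $j-1$ layers. The heads of these arcs lie in
the layers, because $v$ is on no cycle of length at most $j$.

Arrange two copies of this digraph and $g+1-2j$ further \emph{blocks} in a cyclic order, with the
blocks consecutive. If there is one block, it is an independent set of size $\delta$. If there are
two, the first is the circulant on $\mathbb Z/\delta\mathbb Z$ with steps $1,\dots,\delta'$, and
the second is an independent set of size $\delta-\delta'$. Add all arcs from each piece to the
next, except that a copy is entered only in layer $1$ and left only from layer $j$.

Layer $1$ has at least $\delta$ vertices, so the resulting digraph has minimum out-degree at least
$\delta$. A cycle within one piece has length greater than $g$. Any other cycle visits every
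piece. An arc increases the layer number by at most one, so this cycle has at least $j$ vertices
in each copy, and at least $g+1$ in total. By~\eqref{eq:f-strict}, the new digraph has more than
$f\delta$ vertices.

If $g$ is even, this says that $2\beta_k(v)+\delta>f\delta$. If $g$ is odd, it says that
$2\beta_{k'}(v)>f\delta$ and $2\beta_k(v)+2\delta-\delta'>f\delta$. The lemma follows in both
cases.
\end{proof}

When $N$ is close to $f\delta$, Lemma~\ref{lem:balls} leaves few pairs of vertices that are far
apart in both directions. Two sets whose out-neighborhoods stay apart for a long time would
produce too many such pairs.

\begin{lemma}\label{lem:meet}
Suppose that $N\le1.0005f\delta$. If $A,B\subseteq V(D)$ are nonempty and $|A|+|B|\ge\delta$,
then some vertex $y$ satisfies $d(A,y)+d(B,y)\le g-2$.
\end{lemma}

\begin{proof}
Call an ordered pair $(y,z)$ \emph{remote} if $d(y,z)>k$ and $d(z,y)>k'$, and let $R$ be the
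number of remote pairs. For distinct $y,z$, the inequalities $d(y,z)\le k$ and $d(z,y)\le k'$
cannot both hold, since $k+k'=g$. Put $\varepsilon=0.0005$. By Lemma~\ref{lem:balls},
\begin{equation}\label{eq:upper}
 R\le N^2-N(f-1+\kappa)\delta\le(1+\varepsilon)(1-\kappa+\varepsilon f)\,f\delta^2 .
\end{equation}

Suppose that $d(A,y)+d(B,y)\ge g-1$ for every $y$. Put $h=k-2$, and let $P$ be the set of pairs
$(y,z)$ with $d(A,y)+d(B,z)\le h$. For such a pair,
\[
 g-1\le d(A,z)+d(B,z)\le h+d(y,z),
\]
so $d(y,z)\ge k'+1$. By symmetry $d(z,y)\ge k'+1$. Thus both $(y,z)$ and $(z,y)$ are remote. No
vertex is within distance $h$ of both $A$ and $B$, so these pairs are all different, and
$R\ge2|P|$.

Let $a_i\delta$ and $b_i\delta$ be the numbers of vertices within distance $i$ from $A$ and from
$B$, respectively. With $a_{-1}=b_{-1}=0$, we have
\[
 |P|/\delta^2=\sum_{i=0}^h(a_i-a_{i-1})\,b_{h-i}=\sum_{i=0}^h(b_i-b_{i-1})\,a_{h-i}.
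\]
Choose $\alpha\in[0,a_0]$ and $\gamma\in[0,b_0]$ with $\alpha+\gamma=1$. Define
$\bar a_0=\alpha$ and $\bar a_{i+1}=1+\rho\bar a_i$, and define $\bar b_i$ in the same way
starting from $\gamma$. These sequences are nondecreasing, and Lemma~\ref{lem:expand} gives
$a_i\ge\bar a_i$ and $b_i\ge\bar b_i$. Using the two expressions for $|P|$ in turn, we may replace
$b$ by $\bar b$ and then $a$ by $\bar a$ without increasing the sum. With $\bar a_{-1}=0$,
\[
 \sum_{i\ge0}(\bar a_i-\bar a_{i-1})\zeta^i=\frac{\zeta+\alpha(1-\zeta)}{1-\rho\zeta},
\]
and similarly for $\bar b$. Extracting coefficients, we get
\[
 \frac{|P|}{\delta^2}\ge[\zeta^h]\,
   \frac{\zeta+\alpha\gamma(1-\zeta)^2}{(1-\zeta)(1-\rho\zeta)^2}
 =\sum_{i=0}^{k-3}(i+1)\rho^i+\alpha\gamma\rho^{h-1}\Bigl(1-\frac{k-1}f\Bigr).
\]
The last term is nonnegative by~\eqref{eq:f-range}. Comparison with~\eqref{eq:upper} yields
\begin{equation}\label{eq:compare}
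 \frac2f\sum_{i=0}^{k-3}(i+1)\rho^i\le(1+\varepsilon)(1-\kappa+\varepsilon f).
\end{equation}
We show that this is false.

Suppose first that $k\ge6$, and put $u=1/f$. Since $\rho^i\ge1-iu$, the left side
of~\eqref{eq:compare} is at least
\[
 (k-1)(k-2)\,u\bigl(1-\tfrac23(k-3)u\bigr).
\]
By~\eqref{eq:f-range}, $u$ lies between $1/(2k+1)$ and $2/(2k+1)$. The expression is concave in
$u$, and the smaller of its values at the two endpoints is
\[
 \frac{(k-1)(k-2)(4k+9)}{3(2k+1)^2}>\frac k5 .
\]
This inequality is equivalent to $8k^3-27k^2-98k+90>0$, which holds for $k\ge6$. The right side
of~\eqref{eq:compare} is at most $(1+\varepsilon)(1+(2k+1)\varepsilon)<k/5$.

If $k=5$, the left side equals $12/f-16/f^2+6/f^3$, which decreases for $f\ge5$. For $g=10$ it is
at least $1.046$, while the right side is less than $1.006$. For $g=11$ it is greater than
$0.963$. In that case $\kappa\ge1/22-1/(2\delta)>0.0449$, so the right side is less than $0.962$.
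\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We discard edges so that every color class has exactly $r$ edges. The last assertion of
Theorem~\ref{thm:main} is proved in two ranges, according to the size of $r$.

\begin{lemma}\label{lem:dense}
Let $g\ge10$ and $r\ge20000\,n^{7/8}$. If $\rg(G)>g$ and $n\le1.0001f(g)\,r$, then the coloring
of $G$ is digraphic.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:digraph} and put $\delta=\lceil0.9998r\rceil$. The
hypothesis on $r$ gives $2s<0.00018r$ and $r\ge20000^8$. Hence $r-2s-1\ge\delta\ge1000$ and
$n\le1.0005f(g)\delta$. So Lemma~\ref{lem:meet} applies to $D_G$, and also to $D_G$ with any one
vertex deleted.

We shall use the following observation. Take directed paths in $D_G$ from distinct vertices $a,b$
to a common vertex. Follow the first until it meets the second, and then follow the second
backwards. This gives a path from $a$ to $b$ whose arcs have distinct tails. Its edges therefore
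have distinct designated colors.

We claim that every edge of $G$ between good vertices is an arc of $D_G$. Suppose that $uv$ is
not. If its color is $c(w)$ for some good vertex $w$, then $w\notin\{u,v\}$, and we put
$D=D_G-w$. Otherwise put $D=D_G$. No arc of $D$ has the color of $uv$. Apply
Lemma~\ref{lem:meet} to $D$, with $A$ the out-neighborhood of $u$ and $B=\{v\}$. We obtain a
vertex $y$ with $d(u,y)+d(v,y)\le g-1$. By the observation, $u$ and $v$ are joined by a rainbow
path of length at most $g-1$ that avoids the color of $uv$. Adding $uv$ gives a rainbow cycle of
length at most $g$. This contradiction proves the claim.

Let $t\le s$ be the number of bad vertices, and suppose that $t>0$. Exactly $t$ colors are not
designated. By the claim, each of their $tr$ edges has a bad end, and at most $t^2/2$ of them
have two. Some bad vertex $z$ is therefore joined to good vertices by at least $r-t/2$ edges of
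undesignated colors. Since $m(z)<r-s$, these edges do not all have the same color. Let $A$ be the
set of good ends of those of one color, and let $B$ be the set of good ends of the others. Both
sets are nonempty, and $|A|+|B|\ge r-t/2\ge\delta$. By Lemma~\ref{lem:meet} and the observation,
some $a\in A$ and $b\in B$ are joined by a rainbow path of length at most $g-2$. This path uses
only good vertices and designated colors. Adding $za$ and $zb$ again gives a rainbow cycle of
length at most $g$.

Thus every vertex is good, and by the claim every edge lies in a designated star. These $n$ stars
are the color classes.
\end{proof}

For smaller $r$ we use two results of Hao, Lei, Liu and Xu. We state the first for unit vertex
weights. Put $w(q)=2\log_2(q+1)/(3q)$, so that $w(1)=2/3$ and $w(q)\le\log(q+1)/q$.

\begin{lemma}[{\cite[Lemma~2.2]{HLLX}}]\label{lem:forest}
Let $H$ have $p$ vertices and $p+q$ nonempty color classes, where $q\ge1$. Suppose that the
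vertices of a set $U$ are centres of monochromatic stars of pairwise different colors, each with
at least $d\ge1$ edges, and put $b=p+q-|U|$. Let $J>146$ be an integer with $\rg(H)>J$, and let
$c>0$. With $\theta=1-146/J$ and $M=(1-e^{-c\theta})^{-1}$,
\[
 \rg(H)\le w(q)\left[\frac{cM|U|}{d}+|U|(J+1)e^{-c\theta J}+(1+2M)b\right].
\]
\end{lemma}

Now let $U$ be the set of vertices of $G$ that are the centre of a color class forming a star.
Choose one such class at each vertex of $U$, and put $t=n-|U|$. For $r\ge2$, the coloring is
digraphic exactly when $t=0$.

\begin{lemma}[{\cite[Lemma~3.3]{HLLX}}]\label{lem:delete}
If $r\ge64$ and $x\le64t$, then one can delete $\lceil t/17\rceil$ vertices outside $U$ so that
every color keeps an edge and every chosen star keeps at least $\lceil r/2\rceil$ edges.
\end{lemma}

\begin{lemma}\label{lem:sparse}
If $10^{70}\le r<20000\,n^{7/8}$ and the coloring of $G$ is not digraphic, then $\rg(G)<0.9x$.
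\end{lemma}

\begin{proof}
The upper bound on $r$ is equivalent to $r<20000^8x^7$. Hence $x>10^5$ and $n<(20000x)^8$.
Suppose that $\rg(G)\ge0.9x$. We apply Lemma~\ref{lem:forest} to a subgraph of $G$, with
$J=\lfloor x/2\rfloor$, $c=1/4$ and $b=t$. Then $M<4.6$ and $c\theta J>0.12x$. The middle term in
the brackets is at most $(20000x)^8xe^{-0.12x}<1$.

If $x>64t$, delete any one vertex outside $U$. It does not meet all edges of any color, so every
color survives. We may take $q=1$ and $d=r-1$, which gives
\[
 \rg(G)\le\tfrac23\bigl(1.16x+1+10.2x/64\bigr)<0.9x .
\]
If $x\le64t$, use Lemma~\ref{lem:delete}, with $q=\lceil t/17\rceil>90$ and
$d=\lceil r/2\rceil$. Now $w(q)<0.051$ and $t\,w(q)\le17\log n$. Therefore
\[
 \rg(G)\le0.051(2.3x+1)+174\cdot8\log(20000x)<0.5x,
\]
because $1392\log(20000x)<0.3x$ for $x\ge10^5$. Both cases contradict our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
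Part (i) is trivial if $r\le4n^{7/8}$. Otherwise, Lemma~\ref{lem:digraph} gives a digraph on at
most $n$ vertices with girth greater than $g$ and minimum out-degree at least
$r-2s>r-4n^{7/8}$. Now apply~\eqref{eq:f-strict}.

For (ii), suppose that $n\le1.0001f(g)\,r$. Then $0.9x<f(g)\le g<\rg(G)$.
Lemmas~\ref{lem:dense} and~\ref{lem:sparse} together show that the coloring is digraphic. The
corresponding digraph has out-degree $r$ and girth greater than $g$, so $n>f(g)\,r$
by~\eqref{eq:f-strict}. This inequality also holds when $n>1.0001f(g)\,r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CH}]
Put $g=\lceil n/r\rceil$. We have $g\ge3$ since $nr\le\binom n2$, and $f(j)=j$ for all $j$ by
assumption. If $g\ge10$, then Theorem~\ref{thm:main}(ii) gives $\rg(G)\le g$. Suppose that
$g\le9$. If $\rg(G)>g+1$, then part (i), applied with $g+1$, gives
$n>(g+1)r-40(9r)^{7/8}>gr$, which is false. If $g\ge4$ and $\rg(G)>g$, then part (i) gives
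$n>gr-36(9r)^{7/8}>gr-250r^{7/8}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C4}]
Czygrinow, Molla, Nagle and Oursler~\cite{CMNO} proved that, for large $N$, every $N$-vertex
digraph with no opposite arcs and minimum out-degree at least $(N+1)/3$ has a directed $4$-cycle.
If $G$ had no rainbow $4$-cycle, their theorem would apply to the digraph $D_G$ of
Lemma~\ref{lem:digraph}. The resulting directed $4$-cycle would be rainbow, a contradiction. For
the lower bound, take the digraphic coloring of a balanced blow-up of the directed triangle. Its
classes have $n/3$ edges, and the length of every rainbow cycle is a multiple of three.
\end{proof}

\end{document}
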